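\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\G}{\mathcal{G}}
\newcommand{\uk}{\underline{k}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Existence and dimension for large theta-characteristics]{Existence and dimension of the loci of large theta-characteristics with prescribed vanishing}
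\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\uk=(k_1,\ldots,k_n)$ be a partition of $g-1$. We study the locus $\G^r_g(\uk)$ of $n$-pointed curves of genus $g$ on which $\sum k_ip_i$ is a theta-characteristic with at least $r+1$ sections and the parity of $r+1$. For every $g$ and $\uk$, we determine which numbers of sections occur, and hence when $\G^r_g(\uk)$ is non-empty. We then prove a theorem of Martens--Mumford type, bounding from above the dimension of every component that does not consist of double covers of an explicit kind. As a consequence, we compute $\dim\G^r_g(\uk)$ whenever $r\geq n+2$ or $3r>g$. In particular, we obtain the dimension of all the loci of subcanonical points.
\end{abstract}

\maketitle

\section{Introduction}

A theta-characteristic on a smooth complex projective curve $C$ of genus $g\geq2$ is a square root $L$ of the canonical bundle. Mumford \cite{Mu} proved that $h^0(C,L)$ is constant modulo $2$ in families. Harris \cite{Ha} bounded from below the dimension of the locus $\mathcal M^r_g$ of curves having a theta-characteristic with at least $r+1$ sections and the parity of $r+1$. Teixidor i Bigas \cite{Te} gave an upper bound, and she computed the dimension for $r\leq4$.

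The vanishing of a section can be prescribed as well. Fix a partition $\uk=(k_1,\ldots,k_n)$ of $g-1$, and for a pointed curve $(C,p_1,\ldots,p_n)$ set $D:=\sum k_ip_i$. The pointed curves on which $2D$ is the divisor of a holomorphic form $\omega$ make up a locus $\mathcal H(\uk)\subset\mathcal M_{g,n}$ of dimension $2g-2+n$. It is a projectivized stratum of abelian differentials, and the components of these strata were found by Kontsevich and Zorich \cite{KZ}. Ballico, Bastianelli and Benzo \cite{BBB} introduced the subloci
$$
\G^r_g(\uk):=\left\{[C,p_1,\ldots,p_n]\in\mathcal H(\uk)\ \middle|\ h^0(D)\geq r+1,\ h^0(D)\equiv r+1\ (\mathrm{mod}\ 2)\right\}.
$$
They proved that each irreducible component has dimension at least $2g-2+n-\binom r2$, the \emph{expected dimension}. They also constructed one component of this dimension for $g\geq\binom{r+2}2$. The case $\uk=(g-1)$ of subcanonical points had been treated by Bastianelli and Pirola \cite{BP}. Working with non-hyperelliptic curves, they showed that all components have the expected dimension when $r=2$, and that some component does when $r=3$. The behaviour of the general point of a stratum was studied in \cite{Bul,Bud}.

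These results leave open when $\G^r_g(\uk)$ is non-empty, and how large it actually is. We answer the first question completely, and the second one in a range which includes all subcanonical loci.

Let $n_k$ be the number of parts of $\uk$ equal to $k$, and set
$$
s:=\#\{k\mid k\text{ and }n_k\text{ are odd}\},\qquad t:=\sum_k\left\lfloor\frac{n_k}2\right\rfloor,\qquad \rho:=\frac{g-1-s}2.
$$
Note that $\rho$ is an integer.

\begin{theorem}\label{thm:existence}
Let $g\geq2$, $r\geq 0$, and let $\uk$ be any partition of $g-1$. The following are equivalent:
\begin{itemize}
\item[(i)] $\G^r_g(\uk)$ is non-empty;
\item[(ii)] some point of $\mathcal H(\uk)$ satisfies $h^0(D)=r+1$;
\item[(iii)] $r\leq\rho$.
\end{itemize}
If $r<\rho$, the curve in {\rm(ii)} can be chosen non-hyperelliptic.
\end{theorem}

Since $s^2\leq g-1$, the threshold for existence is linear in $r$ for every partition, and it depends on $\uk$ only through $s$.

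We call a point of $\mathcal H(\uk)$ \emph{symmetric} if $C$ has an involution $\sigma$ with $\sigma^*\omega=-\omega$. Symmetric points are canonical double covers of quadratic differentials. They form explicit loci $\cD(\tau,b)$, where $b$ is the genus of $C/\sigma$ and $\tau$ is the induced permutation of the marked points (see Section \ref{sub:symmetric}). They play here the role that hyperelliptic and bielliptic curves play in the theorems of Martens and Mumford.

\begin{theorem}\label{thm:martens}
Let $r\geq2$, and let $\cZ\subset\G^r_g(\uk)$ be an irreducible subvariety whose general point is not symmetric. Then $g\geq3r$ and
$$
\dim\cZ\leq 2g-2+n-\min\left\{2r-3,\ \frac{g-4}3\right\}.
$$
\end{theorem}

The term $\frac{g-4}3$ is attained by trigonal curves (Example \ref{ex:trigonal}). The term $2r-3$ equals $\binom r2$ for $r=2,3$, so in these cases we control every component.

\begin{corollary}\label{cor:low}
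Assume that $r=2$, or that $r=3$ and $g\geq11$. For any $\uk$, every irreducible component of $\G^r_g(\uk)$ whose general point is not symmetric has the expected dimension. If moreover $n-t>\binom r2$, then all components do.
\end{corollary}

For larger $r$, the symmetric loci govern the dimension. Set
$$
\varepsilon:=\begin{cases}0&\text{if }r\equiv\rho\ (\mathrm{mod}\ 2),\\ 1&\text{if }r\not\equiv\rho\ (\mathrm{mod}\ 2)\text{ and some odd part of }\uk\text{ is repeated},\\ 2&\text{otherwise.}\end{cases}
$$

\begin{theorem}\label{thm:dimension}
Let $2\leq r\leq\rho$. Assume that $3r>g$, or that
\begin{equation}\label{eq:range}
n-t-1+\varepsilon\leq\min\left\{2r-3,\ \frac{g-2}3\right\}.
\end{equation}
One of the two conditions holds whenever $r\geq n-t+2$. Then
$$
\dim\G^r_g(\uk)=2g-1+t-\varepsilon.
$$
Furthermore, if $3r>g$, then $\G^r_g(\uk)$ is a disjoint union of loci $\cD(\tau,b)$, listed in \eqref{eq:union}.
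\end{theorem}

For subcanonical points and $3\leq r\leq\lfloor\frac{g-1}2\rfloor$, the dimension is thus $2g-1$ if $r\equiv\lfloor\frac{g-1}2\rfloor\ (\mathrm{mod}\ 2)$, and $2g-3$ otherwise. The cases $r\leq2$ are covered by \cite{KZ,BP}.

We do not obtain the dimension of every component in general. For $r\geq4$ and large $g$, it remains open whether all non-symmetric components have the expected dimension. Theorem \ref{thm:dimension} also leaves aside the case where $n$ is large compared with $r$ and $g\geq 3r$.

To prove Theorem \ref{thm:existence}, we compute $h^0(D)$ on the quotient of a symmetric curve, as in Beauville's study of invariant theta-characteristics \cite{Be}. We construct suitable quotients by attaching elliptic tails, following Eisenbud--Harris \cite{EH} and Bullock \cite{Bul}. The converse comes from Castelnuovo's classical argument.

Theorem \ref{thm:martens} starts from the infinitesimal descriptions of $\mathcal M^r_g$ by the Gaussian map \cite{Na} and of $\mathcal H(\uk)$ by exact differentials \cite{Po}. The Gaussian map never vanishes on a non-zero decomposable tensor, and this bounds $\dim\mathcal M^r_g$. On $\mathcal H(\uk)$ the corresponding map kills $f\wedge h$ as soon as $f\,dh$ is exact, which does happen. The main step is to show that a large family carrying such an exact form consists of coverings. It relies on the method of Arbarello and Cornalba \cite{AC} for first-order variations of maps, applied along a tower of quotients of $C$.

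Section \ref{sec:existence} describes the symmetric loci and proves Theorem \ref{thm:existence}. Section \ref{sec:dimension} contains the infinitesimal analysis and the remaining proofs.

\section{Symmetric loci and non-emptiness}\label{sec:existence}

\subsection{Notation}
We work over $\C$. Curves are smooth, projective and connected unless stated otherwise. For a divisor $E$, we write $\cL(E)$ for the space of rational functions $f$ with $\mathrm{div}(f)+E\geq0$. At a point of $\mathcal H(\uk)$ we use $D$ and $\omega$ as above, and we set $P:=\sum p_i$. Thus $\dim\cL(2D)=g$.

Given a finite map $\pi\colon C\to B$ of degree $d$, we put
$$
\ell(B):=\dim\big(\cL(2D)\cap\C(B)\big).
$$
If $E$ is effective and $E'$ is the largest divisor on $B$ with $\pi^*E'\leq E$, then $\cL(E)\cap\C(B)=\cL(E')$. Hence
\begin{equation}\label{eq:descent}
\dim\big(\cL(E)\cap\C(B)\big)\leq\frac{\deg E}d+1.
\end{equation}

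We shall use the following known results.
\begin{itemize}
\item[(A)] (\cite{Ve}) Let $m_1,\ldots,m_N\geq-1$ be integers with sum $4b-4$. Consider the locus in $\mathcal M_{b,N}$ where $\sum m_jy_j$ is the divisor of a quadratic differential which is not a square. It is empty or of pure dimension $2b-3+N$.
\item[(B)] (\cite[Theorems 1.1 and 1.2]{BBB}) Every component of $\G^r_g(\uk)$ has at least the expected dimension. Set $g(0)=2$, $g(r)=3r$ for $1\leq r\leq3$, and $g(r)=\binom{r+2}2$ for $r\geq4$. If $g\geq g(r)$, then $\mathcal H(\uk)$ has a point with $h^0(D)=r+1$, which is non-hyperelliptic unless $(r,g)=(0,2)$ or $(1,3)$.
\end{itemize}

\subsection{Loci of symmetric points}\label{sub:symmetric}
Let $\tau$ be a permutation of $\{1,\ldots,n\}$ with $\tau^2=1$ and $k_{\tau(i)}=k_i$. Denote by $t(\tau)$ the number of its transpositions, and by $s(\tau)$ the number of fixed indices $i$ with $k_i$ odd. Put $\rho(\tau):=\frac{g-1-s(\tau)}2$. Then $t(\tau)\leq t$ and $\rho(\tau)\leq\rho$, and $t(\tau)=t$ implies $\rho(\tau)=\rho$.

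We define $\cD(\tau,b)\subset\mathcal H(\uk)$ as the locus of points having an involution $\sigma$ such that $\sigma^*\omega=-\omega$, $\sigma(p_i)=p_{\tau(i)}$, and $B:=C/\sigma$ has genus $b$. The symmetric points are the union of these finitely many loci. For the quotient map $\pi\colon C\to B$, we set
$$
D_B:=\sum_{\tau(i)=i}\left\lfloor\frac{k_i}2\right\rfloor\pi(p_i)+\sum_{i<\tau(i)}k_i\,\pi(p_i),
$$
so that $\deg D_B=\rho(\tau)$.

\begin{lemma}\label{lem:symmetric}
If $\cD(\tau,b)$ is non-empty, it has pure dimension $2g-1-2b+t(\tau)$. At each of its points,
\begin{equation}\label{eq:h0}
h^0(D)=h^0(D_B)+h^1(D_B)=\rho(\tau)-b+1+2h^1(D_B),
\end{equation}
and $h^1(D_B)$ is the dimension of the anti-invariant part of $\cL(D)$.
\end{lemma}

\begin{proof}
The involution has $2g+2-4b$ fixed points, and $\omega^2=\pi^*q$ for a quadratic differential $q$ on $B$ which is not a square. The orders of $q$ are:
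\begin{itemize}
\item $2k_i-1$ at $\pi(p_i)$, if $\tau(i)=i$;
\item $4k_i$ at $\pi(p_i)$, if $\tau(i)\neq i$;
\item $-1$ at the remaining branch points, and $0$ elsewhere.
\end{itemize}
Conversely, a non-square $q$ with these orders determines $(C,\omega)$ by taking a square root, and it determines the marking up to finitely many choices. So the dimension is given by (A) with $N=2g+2-4b+t(\tau)$.

The invariant part of $\cL(D)$ is $\cL(D_B)$. Multiplication by $\omega$ identifies the anti-invariant part with the space of holomorphic forms $\pi^*\alpha$ vanishing on $D$. If $\alpha$ has order $a$ at a branch point, then $\pi^*\alpha$ has order $2a+1$ above it, and $2a+1\geq k_i$ means $a\geq\lfloor k_i/2\rfloor$. Hence this space is $H^0(K_B-D_B)$, and \eqref{eq:h0} follows by Riemann--Roch.
\end{proof}

\begin{proposition}\label{prop:construction}
Assume that $0\leq b\leq\rho(\tau)$ and $2g+2-4b\geq n-2t(\tau)$. Then $\cD(\tau,b)$ has a point with $h^0(D)=\rho(\tau)-b+1$.
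\end{proposition}

\begin{proof}
We first construct the quotient.

\begin{claim}\label{claim:tails}
Let $m_j$ and $e_j\geq0$, for $1\leq j\leq N$, be integers with $\sum m_j=4b-4$, $\sum e_j=b$ and $4e_j\leq m_j+1$. Then there exists $[B,y_1,\ldots,y_N]\in\mathcal M_{b,N}$ with $\sum m_jy_j\sim2K_B$ and $h^0(\sum e_jy_j)=1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:tails}]
The integers $m_j-4e_j\geq-1$ have sum $-4$, so at least four of the $m_j$ are odd. Therefore the differentials below are never squares. We argue by induction on $b$, the case $b=0$ being clear.

Suppose that $e_1>0$, so that $0<e_1<m_1$. Let $(B',y_1',y_2,\ldots,y_N)$ be a pointed curve of genus $b-1$ given by induction, with $(m_1-4,e_1-1)$ in place of $(m_1,e_1)$. Attach an elliptic curve $E$ to $B'$ by identifying its origin $o$ with $y_1'$, and let $y_1\in E$ have exact order $m_1$. This gives a stable $N$-pointed curve $X$ of compact type. Its versal deformation has dimension $3b-3+N$.

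On the versal family, consider $\cO(\sum m_jy_j)\otimes K^{-2}$, where $K$ is the relative dualizing sheaf. Twist it by a multiple of the divisor swept out by the elliptic tails, so that it has degree $0$ on each component of each fibre. Its restrictions to the components of $X$ are
$$
\cO_E\big(m_1(y_1-o)\big)\qquad\text{and}\qquad\cO_{B'}\Big((m_1-4)y_1'+\sum_{j\geq2}m_jy_j-2K_{B'}\Big),
$$
and both are trivial. We obtain a section of the relative Jacobian vanishing at $X$. Its zero locus has dimension at least $2b-3+N$ at $X$. By (A), the singular curves in this locus depend on $(2b-5+N)+1$ parameters. Hence $X$ is a limit of smooth pointed curves with $\sum m_jy_j\sim2K_B$.

Along such a smoothing, $\cO(\sum e_jy_j)$ has a limit with restrictions $\cO_E(e_1(y_1-o))$ and $\cO_{B'}(e_1y_1'+\sum_{j\geq2}e_jy_j)$. The former has no sections. So the sections of the limit are those of $\cO_{B'}((e_1-1)y_1'+\sum_{j\geq2}e_jy_j)$, which form a space of dimension $1$. The claim follows by semicontinuity.
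\end{proof}

Take as $m_j$ the orders listed in the proof of Lemma \ref{lem:symmetric}. This makes sense because the number $2g+2-4b-(n-2t(\tau))$ of simple poles is non-negative. Since $b\leq\rho(\tau)$, we can choose the $e_j$ with sum $b$ and bounded by the coefficients of $D_B$. Then $4e_j\leq m_j+1$, and the claim provides a point of $\cD(\tau,b)$. The divisor $\sum e_jy_j\leq D_B$ has degree $b$ and a single section, so it is non-special. Thus $h^1(D_B)=0$, and we conclude by \eqref{eq:h0}.
\end{proof}

\subsection{Theta-characteristics with $3r>g$}

\begin{lemma}\label{lem:involution}
Let $\sigma$ be an involution of $C$ with quotient $B$ of genus $b$. If $\sigma^*\omega\neq-\omega$, then $\ell(B)\leq b$.
\end{lemma}

\begin{proof}
The map $\phi\mapsto\phi\,(\omega+\sigma^*\omega)=\phi\omega+\sigma^*(\phi\omega)$ embeds $\cL(2D)\cap\C(B)$ into the space of invariant holomorphic forms.
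\end{proof}

\begin{lemma}\label{lem:castelnuovo}
Consider a point of $\mathcal H(\uk)$ with $h^0(D)=r+1$ and $3r>g$. Then it lies in some $\cD(\tau,b)$ with $r=\rho(\tau)-b$.
\end{lemma}

\begin{proof}
Let $B$ be the normalization of the image of $C$ under $|D|$, and let $d$ be the degree of $C\to B$. By \eqref{eq:descent} we have $dr\leq g-1$, so $d\leq2$.

Suppose that $d=1$. By Clifford's theorem, the moving part of $|D|$ has degree at least $2r$. A general hyperplane section of the image is in linearly general position, so it imposes at least $2r-1$ conditions on quadrics \cite[Chapter III]{ACGH}. Then $g=h^0(2D)\geq(r+1)+(2r-1)=3r$, a contradiction.

Hence $B=C/\sigma$ for an involution $\sigma$. Products of functions in $\cL(D)$ give $\ell(B)\geq2r+1$. If $\sigma^*\omega\neq-\omega$, Lemma \ref{lem:involution} and the Riemann--Hurwitz formula would give $g\geq2b-1\geq4r+1$. So $\sigma^*\omega=-\omega$. As every function in $\cL(D)$ is invariant, Lemma \ref{lem:symmetric} yields $r=\rho(\tau)-b$.
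\end{proof}

\subsection{Proof of Theorem \ref{thm:existence}}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Clearly (ii) implies (i).

To see that (i) implies (iii), suppose that some point has $h^0(D)=r'+1$ with $r'>\rho$. The partition contains $s$ distinct odd numbers, so $s^2\leq g-1$ and $3s<s^2+4\leq g+3$. Therefore $6r'\geq3(g+1-s)>2g$. Lemma \ref{lem:castelnuovo} then gives $r'\leq\rho(\tau)\leq\rho$, a contradiction.

Assume (iii). The case $r=0$ follows from (B), since $\rho>0$ forces $g\geq3$. Let $r\geq1$, choose $\tau$ with $t(\tau)=t$, and set $b:=\rho-r$. Then $2g+2-4b=4r+4+2s$.

If $n-2t\leq4r+4+2s$, Proposition \ref{prop:construction} gives a point with $h^0(D)=r+1$. When $r<\rho$, its involution has a quotient of positive genus and at least $8$ fixed points. On a hyperelliptic curve such an involution has at most $4$ fixed points, so $C$ is not hyperelliptic.

Otherwise $\uk$ has at least $n-2t\geq4r+5$ distinct parts. Then $g>\binom{4r+6}2\geq g(r)$, and (B) applies.
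\end{proof}

\begin{remark}
For $\uk=(g-1)$ and $r\leq\rho$, Proposition \ref{prop:construction} gives a family of dimension $g+s+2r$ with exactly $r+1$ sections. This exceeds the expected dimension whenever $g<\binom{r+2}2$. So below that genus there are excess components even in the open subset of $\G^r_g(g-1)$ where $h^0(D)=r+1$.
\end{remark}

\section{Dimension of the irreducible components}\label{sec:dimension}

In Section \ref{sub:conormal} we show that a subvariety of small codimension carries an exact form $f\,dh$ with $f,h\in\cL(D)$. In Section \ref{sub:coverings} we bound the families carrying such a form. Section \ref{sub:proofs} concludes the proofs.

\subsection{Conormal vectors}\label{sub:conormal}
Let $r\geq2$, let $\cZ\subset\G^r_g(\uk)$ be an irreducible subvariety, and set
$$
c:=2g-2+n-\dim\cZ.
$$
Choose a family $\cC\to T$ of pointed curves over a smooth irreducible variety, whose classifying map is dominant and generically finite onto $\cZ$. We shall freely replace $T$ by a connected \'etale cover of a non-empty open subset. So we may assume that $h^0(D)$ is constant. Then every function in $\cL(D)$ or $\cL(2D)$ extends to the nearby fibres with the same bound on its poles.

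Let $C$ be a general fibre, and let $V$ be the tangent space to $T$ at the corresponding point. By generic smoothness, the Kodaira--Spencer map $V\to H^1(T_C(-P))$ is injective. Hence the annihilator $\mathcal N\subset H^0(K_C^2(P))$ of $V$ has dimension $g-1+c$.

We describe the pairing by residues. Fix a rational function $h$ on $\cC$ which is non-constant on the fibres, and let $v\in V$. Near each point of $C$, choose a holomorphic section $\tilde v$ of $T_{\cC}|_C$ lifting $v$ and tangent to the marked sections. Put
\begin{equation}\label{eq:lift}
\xi_v:=\frac{\tilde v(h)}{dh},\qquad\partial_v:=\tilde v-\xi_v,
\end{equation}
where $d$ is the differential along $C$. Then $\xi_v$ is a local meromorphic vector field on $C$, well defined modulo $T_C(-P)$. The field $\partial_v$ is globally defined, since it is the unique rational lift of $v$ killing $h$. Therefore the principal parts of $\xi_v$ represent the Kodaira--Spencer class. Up to a fixed sign,
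$$
\langle v,q\rangle=\sum_{x\in C}\Res_x(\xi_v\,q)\qquad\text{for }q\in H^0(K_C^2(P)).
$$
We note that $\tilde v$ does not increase the order of poles along the marked sections.

\begin{lemma}\label{lem:conormal}
The space $\mathcal N$ contains $\omega\,d\phi$ for all $\phi\in\cL(2D)$, and $\omega f_1\,df_2$ for all $f_1,f_2\in\cL(D)$.
\end{lemma}

\begin{proof}
These quadratic differentials lie in $H^0(K_C^2(P))$. Extend $\phi$ and $f_2$ to the family. Locally on $C$ we have
$$
\partial_v(\phi)\,\omega=\tilde v(\phi)\,\omega-\xi_v\,\omega\,d\phi,\qquad
f_1\partial_v(f_2)\,\omega=f_1\tilde v(f_2)\,\omega-\xi_v\,\omega f_1\,df_2.
$$
In both identities the left-hand side is a global rational $1$-form, and the first term on the right is holomorphic. The residue theorem gives the assertion.
\end{proof}

The subspace $\Lambda:=\omega\,d\cL(2D)\subset\mathcal N$ has dimension $g-1$, so
\begin{equation}\label{eq:c}
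\dim\mathcal N/\Lambda=c.
\end{equation}

\begin{lemma}\label{lem:exact}
If $c<2r-3$, there exist $f,h\in\cL(D)$ and $u\in\cL(2D)$ such that $1,f,h$ are linearly independent and $f\,dh=du$.
\end{lemma}

\begin{proof}
The bilinear map $(f_1,f_2)\mapsto\omega f_1\,df_2\in\mathcal N/\Lambda$ is alternating, because $f^2\in\cL(2D)$ for $f\in\cL(D)$. It also vanishes on constants. So it induces a linear map $\bigwedge^2(\cL(D)/\C)\to\mathcal N/\Lambda$, whose kernel has codimension at most $c$. The cone of decomposable tensors has dimension at least $2r-3$, hence it meets the kernel away from the origin.
\end{proof}

\subsection{Exact forms and coverings}\label{sub:coverings}
Assume that $c<2r-3$. After a base change, the functions $f,h,u$ of Lemma \ref{lem:exact} are defined on $\cC$. From now on we use this function $h$ in \eqref{eq:lift}.

By a \emph{quotient} we mean a family of curves $\cB\to T$ with a finite $T$-morphism $\cC\to\cB$ through which $h$ factors. After shrinking $T$, every field between $\C(T)(h)$ and $\C(\cC)$ defines a quotient. We may assume that the ramification points, the branch points and the poles of $h$ on the families involved lie on disjoint sections, with constant multiplicities.

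Let $B$ be the fibre of $\cB$ under $C$. The field $\partial_v$ descends to the rational section of $T_{\cB}|_B$ which lifts $v$ and kills $h$. We define the linear subspace
$$
V(B):=\{v\in V\mid\partial_v\text{ is a holomorphic section of }T_{\cB}|_B\}.
$$
These are the directions in which the pair $(B,h)$ is constant to first order.

\begin{lemma}\label{lem:local}
Let $\cB$ and $\cB'$ be quotients with $\C(\cB')=\C(\cB)(\phi)$. Over a general point of $T$, if $v\in V(B)$ and $\partial_v\phi\in\C(B)$, then $v\in V(B')$.
\end{lemma}

\begin{proof}
It suffices to look at a point where $B'\to B$ has ramification index $e>1$. Choose analytic fibre coordinates $w$ on $\cB'$ and $x$ on $\cB$ with $x=w^e$. On $\cB$ we have $\partial_v=v+a(x)\frac{\partial}{\partial x}$ with $a$ holomorphic. So on $\cB'$
$$
\partial_v=v+\frac{a(w^e)}e\,w^{1-e}\frac{\partial}{\partial w},
$$
and we have to show that $a(0)=0$.

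Write $\phi=\sum\gamma_jw^j$, where the $\gamma_j$ are local functions on $T$. As $\phi$ generates the field extension, there is a least index $j$ not divisible by $e$ with $\gamma_j\not\equiv0$. By generality, $\gamma_j$ does not vanish at our point of $T$. The coefficient of $w^{j-e}$ in $\partial_v\phi$ is $\frac je\,a(0)\gamma_j$. Since $\partial_v\phi\in\C(B)$ is a series in $w^e$, this coefficient is zero.
\end{proof}

Let us call a quotient \emph{good} if $\codim_VV(B)\leq\ell(B)-1$ over a general point of $T$. The quotient $\mathbb P^1\times T$ given by $h$ is good, since $V(\mathbb P^1)=V$. We fix a good quotient for which the degree $d$ of $\pi\colon C\to B$ is minimal, allowing all base changes. We set
$$
U:=\{\phi\in\cL(2D)\mid\xi_v\,\omega\,d\phi\text{ is holomorphic at every point, for all }v\in V(B)\}.
$$
This does not depend on the choices made in \eqref{eq:lift}, because $\omega\,d\phi\in H^0(K_C^2(P))$.

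\begin{lemma}\label{lem:minimal}
We have $U\subset\C(B)$ and $2d\leq g-1$.
\end{lemma}

\begin{proof}
The spaces $U$ form a vector bundle over an open subset of $T$. Suppose that $U\not\subset\C(B)$. Then there is a rational function $\phi$ on $\cC$ restricting to an element of $U\smallsetminus\C(B)$ on the general fibre. Let $\cB'$ be the quotient with function field $\C(\cB)(\phi)$.

For $v\in V(B)$, the function $\partial_v\phi$ belongs to $\C(B')$. It also belongs to $\cL(2D)$, since $\partial_v(\phi)\,\omega=\tilde v(\phi)\,\omega-\xi_v\,\omega\,d\phi$ is holomorphic. We obtain a linear map
$$
V(B)\longrightarrow\frac{\cL(2D)\cap\C(B')}{\cL(2D)\cap\C(B)},\qquad v\longmapsto\partial_v\phi.
$$
By Lemma \ref{lem:local}, its kernel lies in $V(B')$. Hence
$$
\codim_VV(B')\leq\big(\ell(B)-1\big)+\big(\ell(B')-\ell(B)\big)=\ell(B')-1.
$$
So $\cB'$ is good, which contradicts the minimality of $d$.

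Next, $\xi_v\,\omega\,du=f\,\tilde v(h)\,\omega$ is holomorphic for every $v$. Therefore $u\in U\subset\C(B)$, and $f=du/dh\in\C(B)$. Thus $\cL(D)\cap\C(B)$ contains $1,f,h$, and \eqref{eq:descent} gives $2d\leq g-1$.
\end{proof}

\begin{proposition}\label{prop:bound}
Let $b$ be the genus of $B$. If $d=1$, then $c\geq g-1$. If $d\geq2$, then
\begin{equation}\label{eq:bound}
c\geq g+2-d+(2d-3)b-\ell(B).
\end{equation}
\end{proposition}

\begin{proof}
Let $d=1$. For $v\in V(C)$ the fields $\xi_v$ are holomorphic, so the Kodaira--Spencer class of $v$ comes from $H^0(T_C|_P)$. Hence $\dim V(C)\leq n$. As the quotient is good, $\dim\cZ=\dim V\leq g-1+n$, that is $c\geq g-1$.

Let $d\geq2$. Choose a pole $y\in B$ of $h$, and set $M:=K_B(y)$. All points over $y$ are marked. So, if $R$ is the ramification divisor of $\pi$,
$$
K_C\otimes\pi^*M=K_C^2(\pi^*y-R)\subset K_C^2(P).
$$
Let $Q\subset H^0(K_C\otimes\pi^*M)$ be the space of sections of the kernel of the surjective trace map $\pi_*K_C\otimes M\to K_B\otimes M$. By Riemann--Roch,
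\begin{equation}\label{eq:Q}
\dim Q\geq\big(g-1+d(2b-1)\big)-(3b-2)=g+1-d+(2d-3)b.
\end{equation}

We claim that $Q\subset\mathcal N$. The point $y$ extends to a section of poles of $h$ on $\cB$, whose preimage in $\cC$ is supported on marked sections. Let $\eta_v$ be defined as $\xi_v$ in \eqref{eq:lift}, for the pointed family $(\cB,y)$. The local lifts of $v$ on $\cC$ and on $\cB$ both preserve the ideal generated by a local equation of this section. So $d\pi(\xi_v)-\pi^*\eta_v$ is a holomorphic local section of $\pi^*(T_B(-y))=\pi^*M^{-1}$. For $q\in Q$ we deduce
$$
\langle v,q\rangle=\sum_{x\in B}\Res_x(\eta_v\Tr q)=0,
$$
as claimed.

If $v\in V(B)$, then $\partial_v$ is holomorphic on $\cB$ and kills $h$, so it is tangent to the section through $y$. We may therefore take $\eta_v=0$, and then $\xi_v\,q$ is holomorphic for every $q\in Q$. This shows that $Q\cap\Lambda\subset\omega\,dU$. By Lemma \ref{lem:minimal}, $\dim(Q\cap\Lambda)\leq\ell(B)-1$. Now \eqref{eq:bound} follows from \eqref{eq:c} and \eqref{eq:Q}.
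\end{proof}

\subsection{Proofs of Theorems \ref{thm:martens} and \ref{thm:dimension}}\label{sub:proofs}

\begin{proof}[Proof of Theorem \ref{thm:martens}]
Lemma \ref{lem:castelnuovo} gives $g\geq3r$. We assume that $c<2r-3$, and we prove that $c\geq\frac{g-4}3$ by means of Proposition \ref{prop:bound}.

If $d=1$, then $c\geq g-1$. If $d=2$, then $\ell(B)\leq b$ by Lemma \ref{lem:involution}, because the general point of $\cZ$ is not symmetric. So \eqref{eq:bound} gives $c\geq g$.

If $d\geq3$, then $\ell(B)\leq\frac{2g-2}d+1$ by \eqref{eq:descent}. Hence
$$
c\geq g+1-d-\frac{2g-2}d=\frac{g-4}3+(d-3)\left(\frac{2g-2}{3d}-1\right).
$$
The last summand is non-negative, since $2d\leq g-1$.
\end{proof}

\begin{example}[Trigonal curves]\label{ex:trigonal}
Let $g=3r+1$ with $r\geq2$. Consider the curves $y^3+a(x)y+b(x)=0$, where $b$ is monic of degree $g+1$ and $\deg a\leq2r+1$. The general one has genus $g$ and a single point $p$ at infinity, with Weierstrass semigroup generated by $3$ and $g+1$. The form $dx/(3y^2+a)$ has divisor $(2g-2)p$, and $\cL((g-1)p)$ is spanned by $1,x,\ldots,x^r$.

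An isomorphism between two such pointed curves is an affine change of $x$ together with a scaling of $y$. So the general one is not symmetric, and the family has $(2r+2)+(g+1)-2$ moduli. This number equals $2g-1-\frac{g-4}3$, so the bound of Theorem \ref{thm:martens} is attained. Taking $r=3$ shows that Corollary \ref{cor:low} fails for $g=10$.
\end{example}

\begin{proof}[Proof of Corollary \ref{cor:low}]
By (B), every component has $c\leq\binom r2$. If its general point is not symmetric, Theorem \ref{thm:martens} gives the opposite inequality, because $c$ is an integer and $g\geq 3r$. If its general point is symmetric, then $c\geq n-t-1$ by Lemma \ref{lem:symmetric}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dimension}]
By \eqref{eq:h0}, the locus $\cD(\tau,b)$ can meet $\G^r_g(\uk)$ only if $\rho(\tau)-b\equiv r\ (\mathrm{mod}\ 2)$. It is contained in $\G^r_g(\uk)$ if in addition $\rho(\tau)-b\geq r$. Its dimension is $2g-1+t-\delta$, where $\delta:=t-t(\tau)+2b$.

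If $\delta=0$, then $\rho(\tau)-b=\rho$. If $\delta=1$, then $b=0$ and $\tau$ leaves one available pair of equal parts unmatched. In this case $\rho(\tau)=\rho-1$ if these parts are odd, and $\rho(\tau)=\rho$ if they are even. Finally, taking $t(\tau)=t$ and $b=1$ gives $\delta=2$ and $\rho(\tau)-b=\rho-1$.

So the least value of $\delta$ compatible with the parity of $r$ is $\varepsilon$. As $r\leq\rho$, it is attained by a locus contained in $\G^r_g(\uk)$. This locus has $b\leq1$, so it is non-empty by Proposition \ref{prop:construction}. Thus the symmetric points of $\G^r_g(\uk)$ form a set of dimension exactly $2g-1+t-\varepsilon$.

Assume \eqref{eq:range}. For a component whose general point is not symmetric, Theorem \ref{thm:martens} and the integrality of $c$ give $c\geq n-t-1+\varepsilon$. Its dimension is then at most $2g-1+t-\varepsilon$, which proves the formula in this case. If $3r\leq g$, the right-hand side of \eqref{eq:range} is at least $r-1$, so \eqref{eq:range} holds whenever $r\geq n-t+2$.

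Assume finally that $3r>g$. By Lemma \ref{lem:castelnuovo},
\begin{equation}\label{eq:union}
\G^r_g(\uk)=\bigcup_{\rho(\tau)-b\,\in\,\{r,\,r+2,\,r+4,\ldots\}}\cD(\tau,b),
\end{equation}
and the formula follows again. All genera $b$ occurring here are smaller than $\frac{g-3}6$. Two distinct involutions with quotients of genera $b$ and $b'$ force $g\leq2b+2b'+1$, by the Castelnuovo--Severi inequality. This is impossible here, so the union is disjoint.
\end{proof}

\end{document}
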